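\documentclass[prb,12pt]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\cE}{{\cal E}}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}\ }
\newcommand{\prf}{\smallskip\noindent{\it Proof.}\ }
\newcommand{\eop}{\hfill$\square$\medskip}

\begin{document}

\title{Exact low-temperature hysteresis loop of a mixed-spin Ising chain: collapse of the coercive field}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine the low-temperature hysteresis loop of the infinite $(S,\sigma)$ Ising ferrimagnetic chain with Glauber dynamics, for all spins $S>\sigma$ and without a mean-field closure. The loop is governed by the barrier $(2\sigma-h)(S+h)+\|h\|^2$, where $h=H/J$ and $\|h\|$ is the distance to the nearest integer. A weak field pins the domain walls. As a result, for $S\le 2\sigma$ the limiting coercive field is a discontinuous function of $T\ln(1/\omega)$, where $\omega$ is the field frequency. In the $(3/2,1)$ chain it falls from $2J$ to $2J/3$ and then jumps to zero. Away from finitely many exceptional fields we also obtain the shape of the switching branch with all prefactors, which fixes the coercive field up to $o(T)$. The results are proved for the microscopic dynamics.
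\end{abstract}

\maketitle

\section{Introduction}

Single-chain magnets show open hysteresis loops although they have no long-range order. The effect was found in the ferrimagnetic chain CoPhOMe,\cite{Caneschi} and measured coercive fields of such materials depend strongly on both temperature and sweep rate.\cite{Wernsdorfer} The usual theory is the kinetic Ising model of Glauber.\cite{Glauber} For spins $1/2$ it is solvable in zero field and in linear response, also with two different magnetic moments.\cite{PiniRettori} In a finite field the equations of motion do not close, and relaxation times are obtained from a local-equilibrium approximation.\cite{Coulon,Pini}

Bukharov, Ovchinnikov, Baranov and Inoue\cite{Bukharov} studied the full loop of the mixed-spin $(3/2,1)$ chain by two mean-field closures. They found a loop in the middle of the magnetization curve. It survives in the static limit, and its coercive field tends to $2J$ as $T\to0$. Their Monte Carlo loops narrow faster on heating than the mean-field ones. This leaves open what the coercive field of the model actually is.

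A different starting point is the theory of nucleation and growth of Kolmogorov, Johnson, Mehl and Avrami.\cite{KJMA} It has been applied, without proof, to Ising ferromagnets in a swept field.\cite{Thomas,Sides,Dhar} For the spin-$1/2$ ferromagnet in a constant field, Dehghanpour and Schonmann\cite{DS} and Cerf and Manzo\cite{CM} proved that it gives the correct exponential order of the relaxation time in infinite volume. Prefactors are known for the time of the first nucleation.\cite{BM,BHS} We know of no corresponding result for a mixed-spin chain.

Here we derive the low-temperature loop of the chain of Ref.~\onlinecite{Bukharov} from its transition rates, for arbitrary spins. We find the coercive field, its thermal correction and the profile of the reversal. The value $2J$ turns out to be the end point of a piecewise linear law, and this law has a jump that the mean-field equations miss.

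Section II defines the model. Section III states the results and works them out for the $(3/2,1)$ chain. Section IV proves them by matching upper and lower bounds. Their scope is discussed in Sec.~V.

\section{Model}

We consider the infinite chain
\begin{equation}
{\cal H}=J\sum_i\sigma_i(S_{i-1}+S_i)-H(t)\sum_i(S_i+\sigma_i),\qquad J>0,
\end{equation}
with $S_i=-S,\dots,S$ and $\sigma_i=-\sigma,\dots,\sigma$. The spins $S>\sigma\ge1/2$ are integers or half-integers. At rate $\Omega$ each spin is redrawn from its Boltzmann distribution in the field of its neighbors. These are the rates of Ref.~\onlinecite{Bukharov}. We set $\Omega=1$ and write $h=H/J$, $\theta=T/J$, $\beta=1/\theta$.

The ascending branch is $h(t)=-h_0\cos\omega t$, $0\le t\le\pi/\omega$, with $h_0>2S$. Let $M(h)=\langle S_0+\sigma_0\rangle$ be the magnetization per cell when the field equals $h$. The state at $t=0$ is arbitrary, so the results apply in particular to the periodic regime. The descending branch is the mirror image.

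It is convenient to use the variables
\begin{gather*}
p=2S,\qquad q=2\sigma,\qquad s_i=a_{i-1}+a_i,\\
a_i=S_i+S\in\{0,\dots,p\},\qquad b_i=\sigma-\sigma_i\in\{0,\dots,q\}.
\end{gather*}
Up to a constant, the energy in units of $J$ is
\begin{equation}
\cE=u\sum_i a_i+\sum_i(w-s_i)\,b_i,\qquad u=q-h,\quad w=p+h. \label{energy}
\end{equation}
We call a spin {\it empty} if its variable is zero and {\it full} if it is maximal. The empty and full chains are the two ferrimagnetic states, with $M=-(S-\sigma)$ and $M=S-\sigma$. Exchanging empty and full and reversing $h$ is a symmetry, which we call the mirror symmetry.

The {\it local field} is $b_i+b_{i+1}-u$ on a large spin $a_i$ and $s_i-w$ on a small spin $b_i$. An update in a local field $\phi$ gives the value $n$ with probability proportional to $e^{\beta n\phi}$. We attach to every site a Poisson clock, and to every ring an independent uniform mark $U\in[0,1]$. The new value is the $U$-quantile of the above distribution. All processes below use the same clocks and marks. For comparison we also allow $u$ and $w$ to be independent constants, and we consider finite segments with the outside spins frozen. Segments begin and end with a large spin.

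Three standard facts will be used.

{\it Monotonicity.} Raising the initial or boundary values, or lowering $u$ or $w$, raises the whole trajectory.

{\it Reversibility.} On a segment with constant $u,w$, let $\tau_D$ be the exit time from a set $D$ of configurations. Then
\begin{equation}
P_\zeta(\eta_t=\eta,\ t<\tau_D)=e^{-\beta[\cE(\eta)-\cE(\zeta)]}\,P_\eta(\eta_t=\zeta,\ t<\tau_D). \label{rev}
\end{equation}
Thus a process started at $\zeta$ is found at $\eta$ with probability at most $e^{-\beta[\cE(\eta)-\cE(\zeta)]}$. By detailed balance, the mean rate of jumps into $\eta$ is at most this factor times the rate of the reverse jumps.

{\it Finite speed.} Influence travels along successive updates of adjacent sites. It crosses $n\ge10t$ cells in time $t$ with probability at most $e^{-n}$.

\section{Analytical results}

At any fixed $\theta>0$ the chain has no static loop. Indeed, during a time $t'$ before the observation, enclose it between two segments of $n$ cells, one with full and one with empty initial and boundary values. Let $\omega\to0$, then $t'\to\infty$, then $n\to\infty$. By the Perron--Frobenius theorem for the transfer matrix, both bounds tend to the equilibrium state. A loop therefore reflects a competition between slow sweep and low temperature, and we take
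\begin{equation}
\theta\to0,\qquad \theta\ln(1/\omega)\to\gamma\in(0,\infty). \label{limit}
\end{equation}

For $0\le h\le2\sigma$ define
\begin{gather}
V(h)=h(2\sigma-h)+\|h\|^2,\qquad \Gamma(h)=V(h)+2S(2\sigma-h),\nonumber\\
E(h)=\tfrac12[\Gamma(h)+V(h)]=(2\sigma-h)(S+h)+\|h\|^2 . \label{barriers}
\end{gather}
As shown below, $\Gamma$ is the barrier for creating a reversed domain and $V$ is the barrier for moving its wall by one cell. All three functions are concave and piecewise linear, since $V(h)=\min_k[k^2+(2\sigma-2k)h]$ over integers $k$. If $k$ is the integer nearest to $h$, then
\begin{equation}
g\equiv-\Gamma'=2(S-\sigma+k)\ge1,\qquad \kappa\equiv-2E'=2(S-2\sigma+2k).
\end{equation}
Note that $E(0)=2S\sigma$ and $E(2\sigma)=0$.

\head{Theorem 1.} {\it Let $\gamma\ne2S\sigma$. Put $h_c=0$ if $\gamma>2S\sigma$. Otherwise let $h_c$ be the root of $E(h)=\gamma$, that is,
\begin{equation}
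h_c=\min_k\frac{k^2+2S\sigma-\gamma}{S-2\sigma+2k}, \label{hc}
\end{equation}
the minimum being over integers $0\le k\le2\sigma$ with a positive denominator. In the limit (\ref{limit}),
\[
M(h)\to\begin{cases}
-(S+\sigma),& h<-2S,\\
-(S-\sigma),& -2S<h<h_c,\\
S-\sigma,& h_c<h<2S,\\
S+\sigma,& h>2S,
\end{cases}
\]
uniformly on compact subsets of $(-h_0,h_0)$ that avoid $\pm2S$ and $h_c$.}

\medskip
As $\gamma\uparrow2S\sigma$, the right side of (\ref{hc}) tends to zero only if $k=0$ is allowed. Hence {\it the coercive field jumps at $\gamma=2S\sigma$ if and only if $S\le2\sigma$.}

The reason is as follows. The small spin in a domain wall feels no net exchange field and points along $H$. To advance the wall it must first be turned against $H$, which costs $V=2\sigma h$ in a weak field. For $S<2\sigma$ this pinning outweighs the gain in nucleation, and $E$ initially grows with $h$. A chain that fails to reverse near $h=0$ must then wait until $E$ has come back below $E(0)$.

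The second result resolves the step at $h_c$.

\head{Theorem 2.} {\it Let $\gamma<2S\sigma$ and suppose that $2h_c$ is not an integer. Evaluate $k,g,\kappa$ at $h_c$ and put
\[
A=\frac{4S+1-\lfloor2h_c\rfloor}{3},\qquad r=\omega\sqrt{h_0^2-h_c^2}.
\]
Then, uniformly in a neighborhood of $h_c$,
\begin{equation}
M(h)=(S-\sigma)\bigl[1-2e^{-\Lambda(h)}\bigr]+o(1),\qquad
\Lambda(h)=\frac{A\,\theta^2}{g\kappa\,r^2}\,e^{-2E(h)/\theta}. \label{shape}
\end{equation}
In particular, the magnetization changes sign at
\begin{equation}
h_{\rm co}=\frac1\kappa\Bigl[2k^2+4S\sigma+\theta\ln\frac{g\kappa\,r^2\ln2}{A\,\theta^2}\Bigr]+o(\theta). \label{hco}
\end{equation}}

Here $\kappa>0$, because $E$ is concave and $E(h_c)<E(0)$. The branch is an asymmetric double exponential of width $\theta/\kappa$.

For the $(3/2,1)$ chain, $E(h)=\min\{3+h/2,\ 4-3h/2,\ 7-7h/2\}$. It has a maximum $13/4$ at $h=1/2$, and
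\begin{equation}
h_c=\begin{cases}
2-2\gamma/7,&0<\gamma\le7/4,\\
(8-2\gamma)/3,&7/4\le\gamma<3,\\
0,&\gamma>3.
\end{cases}
\end{equation}
The value $2J$ of Ref.~\onlinecite{Bukharov} is recovered as $\gamma\to0$. For $\gamma\ne3$ no limiting coercive field lies between $0$ and $2J/3$. Up to $o(\theta)$, Eq.~(\ref{hco}) reads
\begin{equation}
h_{\rm co}=\begin{cases}
2+\dfrac\theta7\ln\dfrac{105\,r^2\ln2}{4\theta^2},&3/2<h_c<2,\\[3mm]
\dfrac83+\dfrac\theta3\ln\dfrac{27\,r^2\ln2}{5\theta^2},&1<h_c<3/2,\\[3mm]
\dfrac83+\dfrac\theta3\ln\dfrac{9\,r^2\ln2}{2\theta^2},&2/3<h_c<1.
\end{cases}
\end{equation}

\section{Confirmation by rigorous bounds}

We first compute the nucleation rate and the wall velocity on finite segments. We then show that the origin is reversed when a nucleus appears in its backward space-time cone, and not otherwise. The joint use of monotonicity and reversibility follows Refs.~\onlinecite{DS,CM}, and prefactors come from counting saddles as in Ref.~\onlinecite{BM}. Below, $c$ and $C$ are positive constants independent of $\beta$.

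\subsection{Energy barrier}

For non-integer $u,w>0$ let $D$ be the set of configurations with $b_i<u$ and $s_i<w$ for all $i$. In $D$ every term of (\ref{energy}) is nonnegative, and the empty state is the unique minimum. An isolated {\it triple} $(a_{i-1},b_i,a_i)$ has energy
\[
e(s,b)=us+(w-s)b=uw+(w-s)(b-u).
\]
Its least value over integer points with $(w-s)(b-u)>0$ is
\[
\Gamma(u,w)=uw+\min\bigl\{(w-\lfloor w\rfloor)(\lceil u\rceil-u),\ (\lceil w\rceil-w)(u-\lfloor u\rfloor)\bigr\}.
\]
Put $V(u,w)=\Gamma(u,w)-pu$. Both functions are Lipschitz, and at $(u,w)=(q-h,p+h)$ they reduce to (\ref{barriers}).

We call $h$ {\it generic} if $0<h<q$ and $2h$ is not an integer. We say that $(u,w)$ is {\it near} $h$ if it lies in a small fixed neighborhood of $(q-h,p+h)$; estimates are uniform there. Near a generic $h$ the minimum is attained only at $s=p+k$, $b=q-k$. A {\it saddle} is a configuration with one such triple and all other spins empty.

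\head{Lemma 1.} {\it On a segment with empty boundary, a configuration outside $D$ that is one move away from $D$ has energy at least $\Gamma(u,w)-u\max(p-w,0)$. Near a generic $h$, equality holds only for the saddles.}

\prf If the move makes $b_j>u$, all $s_i$ remain below $w$. Then $\cE\ge e(s_j,b_j)$, with equality only if the other spins are empty.

Otherwise the move raises some $a_j$, so that, say, $s_j>w$, while all $b_i<u$. Then
\[
\cE\ge e(s_j,b_j)+\bigl[ua_{j+1}+(w-s_{j+1})b_{j+1}\bigr],
\]
and the omitted terms are nonnegative. If $s_{j+1}<w$ the bracket is nonnegative and vanishes only for empty spins. If $s_{j+1}>w$ it is at least $ua_{j+1}+(w-s_{j+1})u=u(w-a_j)\ge u(w-p)$, which is positive for $w>p$. In all cases $e(s_j,b_j)\ge\Gamma(u,w)$. \eop

\subsection{Nucleation rate and wall velocity}

Take a fixed segment $a_0,b_1,\dots,b_\ell,a_\ell$ with empty boundary and constant $u,w$. The {\it bulk process} starts from the empty state. In the {\it wall process}, defined for $w>p$, the spin $a_0$ is frozen at $p$ and the others start empty, so that the initial energy is $pu$. By Lemma 1 and reversibility,
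\begin{equation}
P(\tau_D\le t)\le
\begin{cases}
Ct\,e^{-\beta[\Gamma(u,w)-u\max(p-w,0)]}&\text{(bulk)},\\
Ct\,e^{-\beta V(u,w)}&\text{(wall)}.
\end{cases} \label{crude}
\end{equation}
Near a generic $h$ we can be more precise. Put
\begin{equation}
I=A\,e^{-\beta\Gamma(u,w)},\qquad v=\tfrac12e^{-\beta V(u,w)},\qquad A=\tfrac13(2p+1-\lfloor2h\rfloor). \label{rates}
\end{equation}
Let $\lambda=\ell I$ for the bulk process and $\lambda=v$ for the wall process. Let $\tau$ be the first time at which the process is neither in $D$ nor at a saddle, or at which a small spin with $s_i>w$ is updated.

\head{Lemma 2.} {\it Near a generic $h$:

(a) $P(\tau\le t)\le(1+o(1))\lambda t$.

(b) With probability at least $(1-o(1))\lambda\beta$ there is a full triple at time $\beta$.

(c) For the wall process and fixed $x$, $P(\tau>x/v)\ge e^{-x}-o(1)$. With probability $1-o(1)$, either $\tau>x/v$, or $\tau$ is an update of $b_1$ or $a_1$ and all spins beyond $a_1$ are then empty.}

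\prf All local fields are bounded away from zero. So with probability $1-O(e^{-c\beta})$ an update is {\it greedy}: it fills or empties the spin according to the sign of its local field. At a saddle the local field is close to $h-k$ on the two large spins, close to $k-h$ on the small one, and negative elsewhere. Let $n_-$ greedy moves lead back to $D$ and $n_+$ lead forward.

For $h>k$, emptying the small spin leads back and filling a large spin leads forward. Thus $n_-=1$, and $n_+$ is the number of large spins of the triple that are not full. For $h<k$, emptying a large spin leads back and filling the small spin leads forward. Thus $n_+=1$, and $n_-$ is the number of unfrozen large spins of the triple.

In the bulk there are $p-k+1$ saddles per small spin, and two of them contain a full large spin. Hence
\[
\sum\frac{n_-n_+}{n_-+n_+}=
\begin{cases}
2\cdot\frac12+\frac23(p-k-1),&h>k,\\
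\frac23(p-k+1),&h<k,
\end{cases}
\]
which equals $A$ in both cases. The wall has the single saddle $(a_0,b_1,a_1)=(p,q-k,k)$, with $n_-=n_+=1$, and the sum is $1/2$.

(a) Write $B=\Gamma(u,w)$ or $V(u,w)$ for the barrier. By Lemma 1, jumps from $D$ to outside configurations other than saddles have mean rate $o(e^{-\beta B})$. A given saddle is entered at a mean rate at most $(n_-+o(1))e^{-\beta B}$. A visit ends at $\tau$ with probability $n_+/(n_-+n_+)+o(1)$. Summing over saddles gives (a).

(b) Let $\eta$ be obtained from a saddle by a backward move. Greedy updates take $\eta$ to the initial state without leaving $D$, since the local fields of all its unfrozen spins are and remain negative. The last factor in (\ref{rev}) is therefore $1-o(1)$ for $\sqrt\beta\le t\le\beta$. So the first exit from $D$ goes to the given saddle with probability density at least $(n_--o(1))e^{-\beta B}$ on this interval. After a forward move the triple has $s>w$ and $b>u$. Greedy updates then fill it and keep it full. Integration over $\sqrt\beta\le t\le\beta-\sqrt\beta$ gives (b).

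(c) By reversibility, at any given time the probability that $\tau$ has not occurred and the process is away from its initial state is $o(1)$. Apply (a) and the Markov property on $n$ intervals of length $x/(nv)$. This gives $P(\tau>x/v)\ge(1-x/n)^n-o(1)$, and $n$ is arbitrary. The second claim follows from the proof of (a), since only forward moves from the single saddle contribute at leading order. \eop

\subsection{Stability and growth of a reversed domain}

Fix $0<\delta<1/2$. A {\it block} is a segment with $K$ large spins, where $K\ge2pq/\delta$ is odd.

\head{Lemma 3.} {\it Let a block with empty boundary be full at some moment, and let $h(t)$ then vary monotonically within $[\delta,p-\delta]$. At any given later time the block is full with probability at least $1-Ce^{-c\beta}$. For $(u,w)$ near $\delta$, a configuration whose central spin is not full lies at least $1/2$ above the full state in energy.}

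\prf The energy is linear in each variable. It is thus a weighted average of its values at the vertices, where every spin is empty or full. Since $p<w<2p$, at a vertex it is best to fill $b_i$ exactly when both its neighbors are full. A maximal run of $n$ full large spins then contributes $q(p-h)-n(p-q)h$.

As $K(p-q)h\ge2pq$, the full state is the unique minimum, and a vertex with an empty central spin lies at least $q(p-h)$ above it. If the central spin is not full, such vertices have total weight at least $1/p$. At $h=\delta$ this gives a gap of at least $3/4$, which proves the second claim.

The minimum stays unique under small changes of $u$ and $w$. Cut $[\delta,p-\delta]$ into finitely many short intervals. On each, bound the process from below by one with constant parameters and use reversibility. \eop

\head{Lemma 4.} {\it Let $(u,w)$ be constant and near a generic $h$.

(a) A fixed segment that contains a full triple, or a large spin frozen at $p$, is full at time $\beta^2/v$ with probability $1-o(1)$.

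(b) Let $h>\delta$, let one block be full at time $0$, and let $vt\to\infty$. Any given block within $(1-\epsilon)vt$ cells is full at some time before $t$, with probability $1-o(1)$.}

\prf Run the initially full triple or block with empty boundary, and call this process the carrier. Divide time into slots of length $\beta$. In each slot run a fresh wall process with $\ell=1$ on the two sites next to the carrier. These wall processes are independent of each other and of the carrier. A slot {\it succeeds} if the carrier is full throughout it and the two sites are full at its end. By monotonicity, the full region of the true chain has then advanced by one cell. By Lemma 2(b), a slot that starts with a full carrier succeeds with probability $\pi_0\ge(1-o(1))v\beta$.

(a) The full triple is the unique minimum of $e$ in the quadrant $s>w$, $b>u$. Leaving this quadrant costs at least
\[
\Gamma(u,w)-e(2p,q)=V(u,w)+p(q-u)-q(w-p).
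\]
The last two terms add up to approximately $(p-q)h>0$. So at any given time up to $\beta^2/v$ the triple is full with probability $1-o(1)$.

With probability $1-o(1)$ the carrier is therefore full throughout at least half of the first $1/v$ slots, and one of these succeeds. This produces the next full triple within a time $\beta/v$. A frozen full spin serves as a carrier in the same way. Finitely many repetitions cover the segment, and each of the triples is full at time $\beta^2/v$ with probability $1-o(1)$.

(b) Up to the first success, the number of slots that start with a full carrier is geometric with mean $1/\pi_0$. Observe the carrier at the ends of the slots. Its mean return time to the full state is the inverse of the Gibbs probability of that state (Kac's formula). This is $1+o(1)$, because the full state is the unique minimum. By Wald's identity the mean number of the remaining slots is $o(1/\pi_0)$.

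After a success, restart with the block shifted by one cell. Apply Chebyshev's inequality to the geometric parts and Markov's inequality to the rest. It follows that $(1-\epsilon)vt$ steps take less than $t$ with probability $1-o(1)$. \eop

\subsection{Lower bound on the reversed fraction}

Let the observation be made at a field $h_1$. A {\it stage} is a time interval in which $h$ increases by $\epsilon/\beta$. Stage $j$ has field $h_j$ and duration $\Delta_j=e^{\beta\gamma+o(\beta)}$. Near a generic field, the process in a stage is bounded on either side by processes with constant parameters within $O(\epsilon/\beta)$ of $(q-h_j,p+h_j)$. Their rates $I_j,v_j$ differ from the values $I(h_j),v(h_j)$ of (\ref{rates}) by factors $1+O(\epsilon)$.

Let $h_1$ tend to a generic field at which $V<\gamma$, and choose $\delta$ below this field. Keep a fixed number $n$ of stages before the observation. In stage $j$ consider the cells within a distance
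\[
L_j^-=(1-2\epsilon)\sum_{m>j}v_m\Delta_m
\]
of the origin, omitting the last fraction $\epsilon$ of the stage. Tile this region with disjoint rectangles of $\ell=\lceil1/\epsilon\rceil$ small spins and duration $\beta$. Run a bulk process in each. These processes are independent and lie below the chain, and Lemma 2(b) applies to each.

Take the first moment at which one of them ends with a full triple. By Lemma 4(a) a block around it becomes full after a time $\beta^2/v_j\ll\epsilon\Delta_j$. Lemma 4(b) carries this block to the origin during the later stages. Lemma 3 preserves it at the ends of the stages and at the observation. Thus
\begin{equation}
P(\text{block at the origin is full})\ge1-\exp\Bigl[-2(1-C\epsilon)\sum_{j<m}I_jv_m\Delta_j\Delta_m\Bigr]-o(1). \label{lower}
\end{equation}

Suppose that $h_1\to h_c$ as in Theorem 2. Continue $\Gamma$ and $V$ linearly from $h_c$. For large $n\epsilon$ and small $\epsilon$, twice the sum in (\ref{lower}) approximates, with arbitrarily small relative error,
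\begin{equation}
\frac2{r^2}\int_{-\infty}^{h_1}dh''\,v(h'')\int_{-\infty}^{h''}dh'\,I(h')
=\frac{2I(h_1)v(h_1)}{\beta^2g\kappa r^2}=\Lambda(h_1). \label{integral}
\end{equation}

\subsection{Strong fields and loss of memory}

For $|h|>q$ the local field on a large spin has the sign of $h$, whatever its neighbors are. Within a time $\beta$ the large spins of any fixed segment therefore align with $h$, with probability $1-Ce^{-c\beta}$. For $|h|\ne p$ the small spins then follow the sign of their local fields. This proves Theorem 1 for $|h|>q$.

In particular, a block is empty at $h=-(p+q)/2$, even if its boundary is full. By the mirror image of Lemma 3 it is still empty at any given field up to $-\delta$, with probability $1-Ce^{-c\beta}$. This proves Theorem 1 for $h<0$.

For the upper bound we need more, since a single distant domain could later reach the origin. Let $t_0$ be the time at which $h=-\delta$, and assume $2q\delta<\min(\gamma,1/4)$.

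\head{Lemma 5.} {\it Put $T_0=e^{2\beta q\delta}$. With probability $1-o(1)$, from $t_0+T_0$ to the end of the branch the cell at the origin evolves as if the whole chain had been empty at $t_0$.}

\prf During $[t_0,t_0+T_0]$ the field is $-\delta+o(1)$. Run disjoint blocks from $t=0$ with full initial and boundary values. They are independent and lie above the chain. Call a central spin {\it quiet} if it is empty throughout $[t_0,t_0+T_0]$. By the preceding paragraphs and the mirror image of the energy bound in Lemma 3, this fails with probability at most $Ce^{-c\beta}+CT_0e^{-\beta/2}$. So for a large fixed $n$, with probability $1-o(1)$, any $n$ consecutive blocks in $|i|\le e^{2\beta\gamma}$ contain a quiet spin.

Between successive quiet spins the chain lies below a segment of bounded length whose ends are frozen empty. By the mirror image of Lemma 4(a), this segment empties within a time $e^{\beta q\delta+o(\beta)}$ with probability at least $1/2$, from any state. The interval $T_0$ allows exponentially many attempts. Hence, with probability $1-o(1)$, each of these segments is entirely empty at some moment.

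From that moment until $t_0+T_0$ the segment agrees with the chain started empty at $t_0$, since both have empty ends. At time $t_0+T_0$ the two chains thus agree on $|i|\le e^{2\beta\gamma}/2$. By finite speed, no disagreement reaches the origin within a time $\pi/\omega$. \eop

\subsection{Upper bound on the reversed fraction}

Now let $\gamma<2S\sigma$ and $-\delta/2\le h_1\le h_c+o(1)$, with $\delta$ small compared with $q-h_c$. By Lemma 5 we may start the chain $\eta$ empty at $t_0$. We compare it with a {\it capped} chain $\xi$, also started empty, in which the local field on a small spin is replaced by $\min\{s_i-p-h(t),-\delta\}$. A {\it trigger} is an update of a small spin with $s_i>p+h(t)-\delta$. The two rules differ only at triggers.

\medskip
{\it Step 1: the capped chain is local.} Call a mark {\it ordinary} if $U\le1-pe^{-\beta\delta}$. Such a mark empties any spin whose local field is at most $-\delta$. In the capped chain it therefore empties a small spin regardless of the neighbors.

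To find the neighbors' values at an update, explore backward in time, as in information percolation.\cite{LS} Go to the last update of each neighbor. Stop if it is an ordinary update of a small spin, and otherwise continue with its two neighbors. At most $C4^n$ branches pass through $n$ updates of small spins, and each survives with probability $(pe^{-\beta\delta})^n$. A branch of bounded length goes back further than $\beta^{3/2}$ with probability at most $Ce^{-c\beta^{3/2}}$.

Fix $n>6\gamma/\delta$ and put $R=n+2$. With probability $1-o(1)$, the explorations of all updates with $|i|,t\le e^{2\beta\gamma}$ stay within $R$ cells and a time $\beta^{3/2}$. Call this event ${\cal G}$. On ${\cal G}$, two processes agree on an update, and on whether it is a trigger, if both have obeyed the capped rule within $R$ cells of it. They must have done so either for a time $\beta^{3/2}$ or since a moment at which they agreed there. Also, at the observation $\xi$ is empty at the origin with probability $1-o(1)$.

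\medskip
{\it Step 2: the cone.} Cut the time from $t_0$ to the observation into $O(\beta/\epsilon)$ stages. For stage $j$, enlarged by $\beta^2$ in time, choose non-integer constants $u_j\le q-h(t)$ and $w_j\le p+h(t)$ such that every trigger has $s_i>w_j$.

In general we take them within $O(\delta)$ of $(q-h_j,p+h_j)$ and set
\[
I_j=e^{-\beta[\Gamma(h_j)-C_1\delta]},\qquad v_j=e^{-\beta[V(h_j)-C_1\delta]}.
\]
Here $C_1$ is large and depends only on $p,q$, and $\Gamma,V$ are continued as constants to $h<0$. For Theorem 2 we also fix a small interval ${\cal N}=(h_c-\rho,h_c+\rho)$ of generic fields and take $\delta\ll\rho$. In ${\cal N}$ the condition $s_i>p+h-\delta$ is equivalent to $s_i>p+h$. There we use the sharper constants and rates of Sec.~IV\,D.

Define
\[
d_j=(1+C\epsilon)v_j\Delta_j+\beta^2,\qquad L_j=\beta^2+\sum_{m\ge j}d_m,\qquad
\Lambda^+=2\sum_jL_jI_j\Delta_j .
\]
The {\it cone} consists of the cells $|i|\le L_j$ during stage $j$, for all $j$. Step 5 shows that $\Lambda^+$ is bounded in the cases we need.

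\medskip
{\it Step 3: triggers in the cone.} Tile the cone with disjoint rectangles of $\ell=\lceil R/\epsilon\rceil$ small spins and duration $\beta^2$. The {\it core} of a rectangle is obtained by removing $R+1$ cells on each side and the first $\beta^{3/2}$ of time.

On ${\cal G}$, a trigger of $\xi$ in a core is also a trigger of the capped process run in that rectangle from the empty state with empty boundary. Until its first trigger, this process lies below the bulk process with parameters $(u_j,w_j)$. By Lemma 2(a) or (\ref{crude}), it has a trigger with probability at most $(1+o(1))\ell\beta^2I_j$. These events are independent for different rectangles.

The rest of the cone is covered by the cores of further rectangles, of size $O(R)\times\beta^2$ or $\ell\times O(\beta^{3/2})$, cut off at $t_0$ if necessary. They take up a fraction $O(\epsilon)$ of each stage, and we bound their contribution by a sum of probabilities. Therefore
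\begin{equation}
P(\xi\text{ has no trigger in the cone})\ge e^{-(1+C\epsilon)\Lambda^+}-C\epsilon\Lambda^+-o(1). \label{notrigger}
\end{equation}

\medskip
{\it Step 4: influence from outside the cone.} Assume ${\cal G}$ and that $\xi$ has no trigger in the cone. Then $\eta$ and $\xi$ obey the same rule there, and an interval on which they agree can be eroded only at its ends. We show that, apart from an event of probability $Ce^{-c\beta^2}$, each end moves by at most $d_j$ in stage $j$. If $V(h_j)\le C_1\delta/2$ this follows from finite speed. Otherwise $w_j>p$, and we argue as follows for the left end.

Cut the cells into windows of a large fixed length $N$. Suppose that at time $T'$ the chains agree on a window and to its right. Call the window {\it good} if the following hold.

(i) During $[T',T'+\sqrt N]$ no chain of updates crosses its first $10\sqrt N$ cells.

(ii) During that time all its marks are ordinary, and each site is updated in both halves of the interval.

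(iii) Start the wall process with parameters $(u_j,w_j)$ at time $T'+\sqrt N$ on the rest of the window. For a time $(1-\epsilon)N/v_j$ it has no update with $s_i>w_j$ in its last $4R$ cells.

For large $N$ and then large $\beta$, a window is good with probability at least $1-\epsilon$. This is clear for (i) and (ii). Outside ${\cal N}$, (iii) follows from (\ref{crude}). Inside ${\cal N}$ use Lemma 2(c): at time $\tau$ freeze $a_1$ at $p$ and restart one cell further on, which only raises the process. There are $N-O(\sqrt N)$ such steps before the last $4R$ cells. Their durations are asymptotically bounded below by independent exponential variables of mean $1/v_j$, and the law of large numbers gives (iii).

Consider a good window. By (i) and (ii), at time $T'+\sqrt N$ both $\eta$ and $\xi$ are empty on the unfrozen sites of the wall process. Let $\zeta$ be that wall process run in the true field. By (iii) and monotonicity, it has no trigger in the last $4R$ cells. By Step 1, $\zeta=\xi$ at the large spin $y$ in the middle of these cells.

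As long as $\eta=\xi$ at $y$, we have $\eta\le\zeta$ to the left of $y$ and $\eta=\xi$ to its right. So $\eta$ has no trigger in these $4R$ cells either. By Step 1, the next update of $y$ again gives $\eta=\xi$. A good window therefore holds back the disagreement for a time $(1-\epsilon)N/v_j$.

We increase $T'$ by this amount after a good window and leave it unchanged after a bad one. The time $T'$ then depends only on the clocks and marks of earlier windows, so different windows are good independently. Of the $d_j/N\ge\beta^2/N$ windows, a fraction $1-2\epsilon$ is good except with probability $e^{-c\beta^2}$. The total delay then exceeds $\Delta_j$, as claimed.

Summing over the stages, we find that $\eta=\xi$ at the origin at the observation. So the right side of (\ref{notrigger}) is a lower bound on the probability that the cell at the origin is empty.

\medskip
{\it Step 5: evaluation of $\Lambda^+$.} The terms containing $\beta^2$ vanish for small $\delta$, because $\Gamma$ decreases and $\Gamma(h_c)>E(h_c)=\gamma$. What remains is $2(1+C\epsilon)\sum_{j\le m}I_jv_m\Delta_j\Delta_m$, with $O(\beta^2)$ terms. Since $-\Gamma'\ge1$, each term is at most
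\begin{equation}
\exp\bigl\{\beta\,[\,2\gamma-2E(h_m)-(h_m-h_j)+C\delta+o(1)\,]\bigr\}. \label{term}
\end{equation}
By concavity, $E-\gamma$ is bounded below by a positive constant on $[0,h']$ for any $h'<h_c$. So $\Lambda^+\to0$ if $h_1$ stays away from $h_c$ and $\delta$ is small.

In the setting of Theorem 2, consider a term with $h_j\notin{\cal N}$. Either $h_m\le h_c-\rho/2$, or $h_m-h_j\ge\rho/2$ and $E(h_m)\ge\gamma-o(1)$. In both cases (\ref{term}) is exponentially small for $\delta\ll\rho$. The other terms form a Riemann sum for (\ref{integral}), concentrated within $O(1/\beta)$ of $h_1$. Hence $\Lambda^+\to0$ if $\Lambda(h_1)\to0$, and
\begin{equation}
\Lambda^+=(1+O(\epsilon))\Lambda(h_1)+o(1) \label{match}
\end{equation}
if $\Lambda(h_1)$ has a finite positive limit.

\subsection{Proof of the theorems}

For Theorem 1 it remains to treat $0\le h\le q$. If $h<h_c$, then $\Lambda^+\to0$, and the cell at the origin is empty with probability $1-o(1)$.

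If $h>h_c$, choose a generic $h'<h$ with $E(h')<\gamma$. For $\gamma>2S\sigma$ any sufficiently small $h'>0$ will do. Then $V(h')<\gamma$, and with two stages at $h'$ the sum in (\ref{lower}) is $e^{2\beta[\gamma-E(h')]+o(\beta)}\to\infty$. So the block at the origin is full at $h'$ with probability $1-o(1)$. By Lemma 3 the same holds at $h$. All these estimates are locally uniform in $h$.

For Theorem 2, take any sequence of fields $h_1$ in ${\cal N}$. Passing to a subsequence, we may assume that $\Lambda(h_1)$ converges in $[0,\infty]$. If the limit is finite and positive, then $h_1\to h_c$. Let $\epsilon\to0$ and $n\epsilon\to\infty$ in (\ref{lower}), (\ref{notrigger}) and (\ref{match}). The cell at the origin is then full with probability $1-e^{-\Lambda}+o(1)$ and empty with probability $e^{-\Lambda}+o(1)$, which is (\ref{shape}).

If the limit is zero, the upper bound suffices. If it is infinite, apply (\ref{lower}) at an earlier field where $\Lambda$ is a large constant, and then Lemma 3. Finally, solving $\Lambda=\ln2+o(1)$ with $2E(h)=2k^2+4S\sigma-\kappa h$ gives (\ref{hco}). \eop

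\section{Conclusions}

We have obtained the low-temperature hysteresis loop of the mixed-spin Ising chain directly from its Glauber dynamics. The central loop found in Ref.~\onlinecite{Bukharov} is a property of the model, but it is purely kinetic. Its width is set by the mean of the nucleation and wall barriers, and it vanishes once $T\ln(\Omega/\omega)$ exceeds $2S\sigma J$. For $S\le2\sigma$, which includes the $(3/2,1)$ chain, it vanishes abruptly. Such a collapse, and the slope $2T/\kappa$ of the coercive field against the logarithm of the sweep rate, are signatures of this dynamics that can be tested.

The theorems are asymptotic as $T\to0$. They do not describe the crossover at $\gamma=2S\sigma$ or the small residual loop beyond it, and the prefactor is not determined when $2h_c$ is an integer. They concern an infinite chain with equal $g$-factors. A quantitative comparison with CoPhOMe would also have to include unequal moments and chain ends.

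\begin{thebibliography}{99}

\bibitem{Caneschi} A. Caneschi {\it et al.}, Angew. Chem. Int. Ed. {\bf 40}, 1760 (2001); A. Caneschi {\it et al.}, arXiv:cond-mat/0106224.

\bibitem{Wernsdorfer} W. Wernsdorfer {\it et al.}, Phys. Rev. Lett. {\bf 95}, 237203 (2005).

\bibitem{Glauber} R. J. Glauber, J. Math. Phys. {\bf 4}, 294 (1963).

\bibitem{PiniRettori} M. G. Pini and A. Rettori, arXiv:0707.1953.

\bibitem{Coulon} C. Coulon {\it et al.}, Phys. Rev. B {\bf 76}, 214422 (2007).

\bibitem{Pini} M. G. Pini {\it et al.}, arXiv:1105.3009.

\bibitem{Bukharov} A. A. Bukharov, A. S. Ovchinnikov, N. V. Baranov, and K. Inoue, Eur. Phys. J. B (2009), doi:10.1140/epjb/e2009-00246-8; arXiv:0907.1348.

\bibitem{KJMA} A. N. Kolmogorov, Izv. Akad. Nauk SSSR, Ser. Mat. {\bf 1}, 355 (1937); W. A. Johnson and R. F. Mehl, Trans. AIME {\bf 135}, 416 (1939); M. Avrami, J. Chem. Phys. {\bf 7}, 1103 (1939).

\bibitem{Thomas} P. B. Thomas and D. Dhar, J. Phys. A {\bf 26}, 3973 (1993).

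\bibitem{Sides} S. W. Sides, P. A. Rikvold, and M. A. Novotny, Phys. Rev. E {\bf 59}, 2710 (1999).

\bibitem{Dhar} D. Dhar and S. Sabhapandit, arXiv:2509.08536.

\bibitem{DS} P. Dehghanpour and R. H. Schonmann, Commun. Math. Phys. {\bf 188}, 89 (1997).

\bibitem{CM} R. Cerf and F. Manzo, Ann. Probab. {\bf 41}, 3697 (2013).

\bibitem{BM} A. Bovier and F. Manzo, J. Stat. Phys. {\bf 107}, 757 (2002).

\bibitem{BHS} A. Bovier, F. den Hollander, and C. Spitoni, Ann. Probab. {\bf 38}, 661 (2010).

\bibitem{LS} E. Lubetzky and A. Sly, J. Amer. Math. Soc. {\bf 29}, 729 (2016).

\end{thebibliography}

\end{document}
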